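# A short proof of the pseudo-loop theorem for temporal and phylogeny constraint languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Brunar, Pinsker and Schöbi finds pseudo-loops in smooth digraphs of pseudo-algebraic length 1 over temporal and phylogeny languages that do not pp-construct every finite structure. We give one short induction that treats orders and trees together. Its only substantial inputs are the classifications from which the original proof also starts. We also show that the printed statement is false in a degenerate phylogeny case, and we prove a corrected version for that case.

## 1. Known results and what is new

Let $D$ be either $(\mathbb Q;<)$ or the homogeneous leaf structure $(\mathbb L;|)$ of binary rooted trees. Here $x|yz$ means that the youngest common ancestor of $y,z$ lies strictly below that of $x,y,z$. Put $\Omega=\mathrm{Aut}(D)$.

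A *temporal*, respectively *phylogeny*, *language* is a structure on $D$ with finitely many first-order definable relations. It is *omni-expressive* if it pp-constructs every finite structure. The group $\Omega$ acts on every digraph pp-interpretable in such a language.

A digraph is *smooth* if its set of tails equals its set of heads. The *algebraic length* of a walk is the number of forward steps minus the number of backward steps. A digraph has *pseudo-algebraic length 1* if some walk of algebraic length 1 leads from a vertex $v$ to $\alpha v$, where $\alpha\in\Omega$. It has *algebraic length 1* if we can take $\alpha=\mathrm{id}$. A *pseudo-loop* is an edge whose ends lie in one $\Omega$-orbit.

Following the finite loop lemma of Barto, Kozik and Niven [2] and the pseudo-loop lemma of Barto and Pinsker [4], Brunar, Pinsker and Schöbi state this as their main theorem [9, Theorem 2.1]:

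> (∗) If a temporal or phylogeny language is not omni-expressive, then every smooth digraph of pseudo-algebraic length 1 that is pp-interpretable in it has a pseudo-loop.

Theirs is the only proof I know. Over $\mathbb Q$ it constructs "min-clean" tuples separately for four operations and then runs two recursions. Over $\mathbb L$ it uses a further procedure that aligns trees degree by degree.

Statement (∗) needs a correction. Call a phylogeny language *exceptional* if it is homomorphically equivalent to a language definable from equality alone, but is preserved neither by a constant operation nor by an affine tree operation (defined in §2). Theorem 5.2 of [9] asserts that no exceptional languages arise in (∗), and the proof there treats only the other languages. They do arise, and (∗) can fail for them.

**Theorem 1.** *Let $\mathbb A$ be a temporal or phylogeny language that is not omni-expressive. Let $\mathbb G$ be a smooth digraph of pseudo-algebraic length 1 that is pp-interpretable in $\mathbb A$.*

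* **(a)** *If $\mathbb A$ is temporal, or is a non-exceptional phylogeny language, then $\mathbb G$ has a pseudo-loop.*
* **(b)** *If $\mathbb A$ is exceptional, the same holds provided that $\alpha$ can be chosen to preserve some linear order on $\mathbb L$. In particular, it holds if $\mathbb G$ has algebraic length 1.*
* **(c)** *The proviso in (b) cannot be dropped.*

Part (a) covers every case that the argument of [9] addresses, and is proved in §§3–4. Parts (b) and (c) are proved in §5. The pseudo-loop conditions of [9, Corollary 2.2], including the 4-ary pseudo-Siggers identity, need only digraphs of algebraic length 1, so they hold as stated. The separate hypergraph theorem of [9] is not treated here.

Three things make the new proof short.

1. One operation, *grafting*, works for both orders and trees. It replaces the whole alignment procedure.
2. The min-clean and fence lemmas are replaced by finding an edge in a Boolean digraph closed under a semilattice operation or under addition.
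3. Ties between entries are dealt with in one lemma, so the injective operations need no induction of their own.

Several ideas are borrowed. Induction on the dimension, the shifted walk of Case 1 (over $\mathbb Q$), and the use of lexicographic products to minimise kernels come from [9, §4.3]. The closure properties in Lemma 2 go back to [6, 7]. Lemma 3 is folklore, and Lemma 4 is an absorption argument in the style of [1]. All of these are proved here, and no result of [9] is used.

## 2. The classifications

The *shape* of a tuple is its $\Omega$-orbit, that is, its order type or its labelled tree. We write $s\sim t$ for equal shapes, $s_I$ for the restriction of $s$ to a set $I$ of positions, and $\ker s=\{(i,j):s_i=s_j\}$.

**Orders.** The values of the following binary operations on $\mathbb Q$ compare exactly as their keys compare lexicographically.

| operation | key of $(x,y)$ |
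|---|---|
| min | $\min(x,y)$ |
| mi | $(\min(x,y),c)$, with $c=0,1,2$ for $x=y$, $x<y$, $x>y$ |
| mx | $(\min(x,y),c)$, with $c=0,1$ for $x\ne y$, $x=y$ |
| ll | $(0,x,y)$ if $x\le0$, and $(1,y,x)$ if $x>0$ |

**Fact T** (Bodirsky–Kára [7]; in this form [8, Theorem 1.4]). *A temporal language that is not omni-expressive is preserved by a constant operation, by one of these four operations $f$, or by a dual $-f(-x,-y)$.*

**Trees.** A finite set of binary words, none a prefix of another, is the leaf set of a tree: $x|yz$ holds when $y,z$ have a longer common prefix than $x,y$. A tuple of words *spells* any tuple over $\mathbb L$ with the same labelled tree. When spelling a tuple we may choose which branch at each node gets the letter 0, insert letters above any node, and pad all words to a common length.

An *affine tree operation* [6] is an injection $\mathrm{tx}:\mathbb L^2\to\mathbb L$ with the following property. For each finite $U\subseteq\mathbb L$ with $|U|\ge2$, the two sides of $U$ at its root can be named $U_0,U_1$ so that, with $T_{ij}=\mathrm{tx}(U_i\times U_j)$:

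* the two sides of $\mathrm{tx}(U\times U)$ are $T_{00}\cup T_{11}$ and $T_{01}\cup T_{10}$, and their sides in turn are the four sets $T_{ij}$;
* on $U_0\times U_1$ and on $U_1\times U_0$, tx behaves as concatenation of words, with the argument from $U_0$ written first ("perfect domination").

Apply this at every node of a complete binary tree of depth $m$. It identifies $\{0,1\}^m$ with a subset of $\mathbb L$ on which tx produces the same shapes as the map $\tau$ defined by
$$\tau(0x,0y)=00\,\tau(x,y),\qquad \tau(1x,1y)=01\,\tau(x,y),$$
$$\tau(0x,1y)=10\,xy,\qquad \tau(1x,0y)=11\,yx,$$
where $\tau$ of two empty words is empty. We use only this description.

**Fact P** (Bodirsky–Jonsson–Pham [5, 6]). *A phylogeny language that is not omni-expressive is preserved by a constant operation or an affine tree operation, or is homomorphically equivalent to a language definable in $(\mathbb L;=)$.*

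In detail, apart from the constant and equality cases, [5, Theorem 1] leaves only languages with the endomorphisms of $(\mathbb L;|)$ or of the quartet relation. These are model-complete cores. By [6], they are preserved by tx or pp-interpret Boolean not-all-equal with parameters, and the latter implies omni-expressivity [3].

## 3. Three lemmas

Fix $f\in\{\min,\mathrm{mi},\mathrm{mx},\mathrm{ll},\mathrm{tx}\}$. Call a digraph $E\subseteq D^k\times D^k$ *invariant* if it is preserved by $\Omega$ and $f$. We regard its edges as $2k$-tuples.

Let $\bar E$ be the finite digraph induced by $E$ on the shapes of its heads and tails. Walks in $\bar E$ lift to $E$ by $\Omega$-invariance. So $E$ is smooth exactly when $\bar E$ is, and $E$ has pseudo-algebraic length 1 exactly when $\bar E$ has algebraic length 1.

We use three constructions on tuples.

**Grafts.** A *cone* is a set $(q,\infty)\subseteq\mathbb Q$, or a set $\{w:p|qw\}\subseteq\mathbb L$ with $p\neq q$. The latter is the branch containing $q$ at the node where $p$ and $q$ separate. A cone contains tuples of every shape, and its points are indistinguishable from outside it.

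Given a cone $C$ and tuples $s,t$ of equal length, choose $t'\sim t$ inside $C$. The *graft* $s\triangleleft t$ arises from $s$ by replacing each entry $s_j\in C$ by $t'_j$. With $J=\{j:s_j\in C\}$ we have:

> **(G)** $(s\triangleleft t)_J\sim t_J$. For fixed $s$, $C$ and $I$, the shape of $(s\triangleleft t)_I$ depends only on the shape of $t_{I\cap J}$.

**Products.** The *product* $st$ is the shape obtained from $s$ by breaking ties according to $t$. Over $\mathbb Q$, order the pairs $(s_j,t_j)$ lexicographically. Over $\mathbb L$, concatenate spellings. The product depends only on the two shapes and commutes with restriction. It satisfies $\ker(st)=\ker s\cap\ker t$, and $st\sim s$ whenever $\ker s\subseteq\ker t$.

**Cuts.** A tuple over $\mathbb Q$ has one *cut*: the 0/1 vector with ones at the positions of its least entry. A non-constant tuple over $\mathbb L$ has two complementary *cuts*: the indicator vectors of the two sides at its root.

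Cuts are non-zero and depend only on the shape. The zeros of a cut are the positions of the entries lying in a cone, namely everything above the least entry, or one branch at the root. Grafting into this cone preserves the cut.

**Lemma 2.** *Let $E$ be invariant and $s,t\in E$.*

1. *For every cone, $s\triangleleft t\in E$. For ll and tx we assume here that $\ker s=\ker t$.*
2. *For ll and tx, $st\in E$.*
3. *Let $F$ consist of the cuts of all edges, the vector $\mathbf 0$, and, over $\mathbb L$, the vector $\mathbf 1$. Then $F$ is closed under $\vee$ for min, under $\wedge$ for mi and ll, and under addition modulo 2 for mx and tx.*

*Proof.* We may move $s$ and $t$ independently by automorphisms.

(1) For min, mi and mx, move $t$ strictly between the entries of $s$ outside $C$ and those inside $C$. For ll, translate $s$ and $C$ so that $C=(0,\infty)$. The last component of the ll-key is redundant because the kernels agree. In each case the table gives $f(s,t)\sim s\triangleleft t$.

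For tx, we may assume that $s$ has entries in $C$. They are the leaves below one node of the tree of $s$. Spell $s$ so that these entries have the form $1^r1s'_j$ and the others have the form $1^i0s'_j$ with $i<r$. Spell $t$ by words $1^r0t'_j$ of the same length. In the two cases, $\tau(s_j,t_j)$ is respectively
$$(01)^r11\,t'_j\,[\,s'_j\,]\qquad\text{and}\qquad(01)^i10\,s'_j\,[\,1^{r-i-1}0t'_j\,].$$
Since the kernels agree, the bracketed suffixes break no ties. Deleting them leaves a spelling of $s\triangleleft t$.

(2) For ll, move $s$ below 0. For tx, spell $s$ by words starting with 0 and $t$ by words starting with 1. Then $f(s,t)\sim st$.

(3) Let $\sigma,\rho$ be cuts of $s,t$. Over $\mathbb Q$, move the least entries of both tuples to 0. By the table, the stated combination of $\sigma$ and $\rho$ is either $\mathbf 0$ or the cut of $f(s,t)$.

Over $\mathbb L$, spell $s,t$ with first letters $\sigma,\rho$. The first letters of $\tau(s,t)$ are $\sigma+\rho$, so this vector is constant or a cut. Adding $\mathbf 1$ exchanges the two cuts of an edge. ∎

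In a smooth digraph, every head or tail $v$ lies on a two-way infinite directed walk. Moving back and forth along it from $v$, we can copy the pattern of forward and backward steps of any walk $W$. Call the result a *shadow* of $W$ at $v$. It ends at $v$ if $W$ has algebraic length 0.

**Lemma 3.** *Let $*$ be an idempotent binary polymorphism of a smooth digraph. Every weak component $K$ of algebraic length 1 is closed under $*$.*

*Proof.* Let $u,v\in K$. There is a walk from $v$ to $u$ of algebraic length 0, since we can make detours around a closed walk of algebraic length 1 in either direction. Multiply it, step by step, by a shadow at $v$. The result is a walk from $v*v=v$ to $u*v$. ∎

**Lemma 4.** *Let $f$ be ll or tx, and let $E$ be invariant, smooth and of pseudo-algebraic length 1. Then $E$ contains a digraph with these three properties in which all edges have the same kernel.*

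*Proof.* By Lemma 2(2), the product is an idempotent polymorphism of $\bar E$. Let $K$ be a component of $\bar E$ of algebraic length 1, and let $E_K$ be the set of edges of $E$ lying over $K$. By Lemma 3, $E_K$ is closed under products. Hence there is a least kernel $\theta$ among its edges. Put $S=\{s\in E_K:\ker s=\theta\}$. Then
$$es\in S\quad\text{for all } e\in E_K,\ s\in S.$$
Let $a$ be a vertex of $\bar S$. Every $b\in K$ occurs both as a head and as a tail, so minimality of $\theta$ gives $\ker a\subseteq\ker b$. Thus
$$ab=a\quad\text{for all } b\in K.$$
Consequently, if $e\in E_K$ starts (or ends) at the shape $a$, so does $es\in S$. This shows that $S$ is smooth.

Next take a closed walk of algebraic length 1 in $K$ based at $a$, and multiply it on the right by a shadow in $\bar S$. By the two displayed facts, the result lies in $\bar S$ and still begins and ends at $a$. So $S$ has pseudo-algebraic length 1.

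Finally, close $S$ under $\Omega$ and $f$. The closure is smooth, since its heads and its tails are generated by the same set. Its edges all have kernel $\theta$, since $f$ is injective. ∎

## 4. The induction

**Theorem 5.** *Every invariant smooth digraph $E\subseteq D^k\times D^k$ of pseudo-algebraic length 1 has a pseudo-loop.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. By Lemmas 4 and 2(1), we may assume that $E$ is closed under all grafts. We may also assume that no edge is a constant tuple, so every edge has a cut.

Restricting both ends of all edges to the same set of positions preserves the hypotheses. So induction gives:

> **(IH)** For every $I\subsetneq\{1,\dots,k\}$ there is an edge $x\to y$ with $x_I\sim y_I$.

Write cuts of edges as pairs $(u,v)$ with $u,v\in\{0,1\}^k$.

**Case 1: some edge has a cut $(\mathbf 0,v)$ or $(v,\mathbf 0)$.**

Reversing $E$ if necessary, we have an edge $a^0\to a^1$ and a cone $C$ that contains all entries of $a^0$ but not all entries of $a^1$. Extend the edge to an infinite walk $a^0\to a^1\to a^2\to\cdots$, and put $J_i=\{j:a^i_j\in C\}$. A decreasing chain of finite sets stabilises, so for some $n\geq1$,
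$$J:=J_1\cap\dots\cap J_n\subseteq J_{n+1}.$$
As $J\subseteq J_1$ is a proper set of positions, (IH) gives an edge $x\to y$ with $x_J\sim y_J$.

Graft with respect to $C$, bracketing to the right, and put $\Phi(z)=a^1\triangleleft\cdots\triangleleft a^n\triangleleft z$. By (G), the shape of $\Phi(z)$ depends only on that of $z_J$. Consider the edge
$$(a^0,a^1)\triangleleft(a^1,a^2)\triangleleft\cdots\triangleleft(a^n,a^{n+1})\triangleleft(x,y)\in E.$$
Its tail has the shape of $a^0\triangleleft\Phi(x)$, which is that of $\Phi(x)$ because $a^0$ lies in $C$. Its head has the shape of $\Phi(a^{n+1}\triangleleft y)$. Since $J\subseteq J_{n+1}$, we have $(a^{n+1}\triangleleft y)_J\sim y_J\sim x_J$. So this edge is a pseudo-loop.

**Case 2: no edge has such a cut.**

Now both halves of every cut of an edge are non-zero. Over $\mathbb L$ they are non-constant, since cuts can be complemented. Hence each cut of an edge consists of a cut of its tail and a cut of its head, and every cut of either end occurs in this way.

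View the set $F$ of Lemma 2(3) as a digraph on $\{0,1\}^k$.

*Claim. Some edge has a cut $(u,u)$ or, over $\mathbb L$ only, a cut $(u,u+\mathbf 1)$.*

Suppose $f$ is min, mi or ll, so that $F$ is closed under a semilattice operation $*$. The digraph $F$ consists of an isolated loop at $\mathbf 0$ and the image of $\bar E$ under the map sending a shape to its cut. It is therefore smooth and has a component $K\not\ni\mathbf 0$ of algebraic length 1. The $*$-product of all edges of $K$ is $(u,u)\in F$, where $u$ is the $*$-product of all vertices of $K$. By Lemma 3, $u\in K$. So $u\neq\mathbf 0$, and $(u,u)$ is a cut.

Suppose $f$ is mx or tx, so that $F$ is a vector space. Two distinct edges of $F$ with the same tail or the same head would sum to a cut as in Case 1. So $F$ is the graph of an injective partial map. Take a walk in $E$ of algebraic length 1 from $a$ to $a'\sim a$, and a cut $u$ of $a$. Carrying the cut along the walk gives a walk in $F$ of algebraic length 1 from $u$ to a cut $v$ of $a'$. In $F$, consecutive opposite steps cancel, so $(u,v)\in F$. Both $u$ and $v$ are cuts of $a$, which proves the claim.

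Let $s$ be an edge as in the claim. Let $I$ be the set of zeros of $u$, and $I'$ its complement.

*Suppose the cut is $(u,u)$.* At the zeros of this cut, graft into $s$ an edge given by (IH) for $I$. Over $\mathbb L$, also graft at the ones an edge given by (IH) for $I'$. Over $\mathbb Q$ the entries at the ones are already all equal. The ends of the resulting edge share the cut $u$, and they have equal shapes on $I$ and on $I'$. So the edge is a pseudo-loop.

*Suppose the cut is $(u,u+\mathbf 1)$.* The digraph $E\circ E$ is invariant and smooth. It also has pseudo-algebraic length 1. To see this, go twice around a closed walk of algebraic length 1 in $\bar E$ and group the steps in pairs. Then use smoothness to lengthen each pair $\to\leftarrow$ to $\to\to\leftarrow\leftarrow$, and each pair $\leftarrow\to$ to $\leftarrow\leftarrow\to\to$.

Induction, applied to the restriction of $E\circ E$ to $I$, now gives $x\to y\to z$ in $E$ with $x_I\sim z_I$. Graft $(x,y)$ into $s$ at the zeros of the cut, and $(y,z)$ at the ones. The two sides of the new tail have shapes $x_I$ and $y_{I'}$. Those of the new head have shapes $z_I$ and $y_{I'}$. So the edge is a pseudo-loop. ∎

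The last subcase does occur, for example for $\{((x,y),(y,x)):x\ne y\}$. It is missing from [9, Lemma 5.5].

**Proof of Theorem 1(a).** Let $E\subseteq D^k\times D^k$ be the full preimage of the edge relation of $\mathbb G$ under the interpretation. It is smooth and has pseudo-algebraic length 1, and its pseudo-loops map to pseudo-loops of $\mathbb G$. Being pp-definable, it is preserved by all polymorphisms of $\mathbb A$.

Apply Fact T or Fact P. A constant polymorphism gives a loop. For a dual operation, replace $E$ by $-E$. Theorem 5 then covers all remaining cases. ∎

## 5. Exceptional languages

A *caterpillar* is a set of distinct leaves $w_1,w_2,\dots$ with $w_l|w_iw_j$ whenever $i,j<l$. The shape of a tuple from a caterpillar depends only on the order type of its indices. By homogeneity, $\mathbb L$ contains an infinite caterpillar. Every infinite subset of $\mathbb L$ contains arbitrarily long finite ones, because a binary tree with many leaves has a long branch.

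**Proof of Theorem 1(b).** Take homomorphisms $g:\mathbb A\to\mathbb B$ and $h:\mathbb B\to\mathbb A$, where $\mathbb B$ is definable from equality and has domain $\mathbb Q$. Then $\mathbb B$ is a temporal language that is not omni-expressive.

Both $g$ and $h$ are injective. Otherwise $\mathbb A$ or $\mathbb B$ has a non-injective endomorphism. Since both automorphism groups are 2-transitive, repeated use of that endomorphism collapses any tuple to a constant one. This would give $\mathbb A$ a constant endomorphism.

Let $E$ be as in the proof of (a), and let $E^*$ be defined in $\mathbb B$ by the same pp-formula. Then $g(E)\subseteq E^*$ and $h(E^*)\subseteq E$, and all permutations of $\mathbb Q$ preserve $E^*$.

The digraph $E^*$ is smooth. Indeed, if $b$ is a head in $E^*$, then $h(b)$ is a tail in $E$, so $gh(b)$ is a tail in $E^*$. So is $b$, which differs from $gh(b)$ by a permutation of $\mathbb Q$. The converse is symmetric.

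Take a walk in $E$ of algebraic length 1 from $a$ to $\alpha a$, where $\alpha$ preserves a linear order. After composing $g$ with a permutation, we may assume that $g$ is increasing for this order on the entries of $a$ and $\alpha a$. Then $g(a)\sim g(\alpha a)$, so $E^*$ has pseudo-algebraic length 1.

By (a), $E^*$ has a pseudo-loop $e$. Choose a permutation $\pi$ such that $h\pi$ sends the distinct entries of $e$, in increasing order, to a caterpillar $w_1,\dots,w_r$ in the infinite set $h(\mathbb Q)$. Then $h\pi(e)$ is a pseudo-loop of $E$. ∎

**Proof of Theorem 1(c).** Below, $x$ is a 4-tuple over $\mathbb L$, $x'=(x_2,x_1,x_4,x_3)$, and $p,q,r$ are triples. Let $R$ consist of the injective 10-tuples $(x,p,q)$ such that
$$\text{the entries of }x\text{ form a caterpillar (in some order),}\quad\text{or}\quad p\not\sim q.$$
Then $\mathbb A=(\mathbb L;R)$ is a phylogeny language. It pp-defines a digraph $\mathbb G$ on 7-tuples by
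$$(x,p)\to(x',q)\iff(x,p,q)\in R.$$
This digraph is symmetric, hence smooth.

*$\mathbb G$ has no pseudo-loop.* A pseudo-loop would have $p\sim q$ and $x\sim x'$. The first condition forces $x$ to be a caterpillar. The second is then impossible, because every automorphism of a four-leaf caterpillar fixes $w_4$.

*$\mathbb G$ has pseudo-algebraic length 1.* Take $x$ injective with sides $\{x_1,x_2\}$ and $\{x_3,x_4\}$. Take disjoint injective triples $p,q,r$ of the three different shapes, placed so that the root of the whole configuration separates them from $x$. Then
$$(x,p)\to(x',q)\to(x,r)\leftarrow(x',p)$$
is a walk of algebraic length 1, and $(x,p)\sim(x',p)$.

*$\mathbb A$ is not omni-expressive.* Let $\iota$ be an injection of $\mathbb L^3$ into an infinite caterpillar. Put $m(a,b,c)=\iota(d,d,d)$ if some $d$ occurs at least twice among $a,b,c$, and $m(a,b,c)=\iota(a,b,c)$ otherwise.

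Two triples with the same $m$-value agree in some coordinate. So $m$ sends any three injective tuples to an injective tuple in a caterpillar, and therefore preserves $R$. It also satisfies
$$m(b,a,a)=m(a,b,a)=m(a,a,b).$$
Identities of this form pass to the polymorphisms of every pp-constructed structure [3]. But an operation satisfying them sends $(1,0,0),(0,1,0),(0,0,1)$ to a constant tuple. Hence $\mathbb A$ does not pp-construct Boolean 1-in-3.

Thus $\mathbb A$ and $\mathbb G$ refute (∗), and $\mathbb A$ is exceptional by (a). ∎
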